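\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{thry}{Theorem}[section]
\newtheorem{lemma}[thry]{Lemma}
\newtheorem{assum}{Assumption}[section]
\newtheorem{algo}{Algorithm}[section]
\newtheorem{remark}{Remark}[section]
\setlist[enumerate]{label=(\arabic*),nosep}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\nb}{\overline{n}}
\newcommand{\nl}{\underline{n}}
\newcommand{\oy}{\mathscr{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\SY}{\mathrm{SY}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wh}{\widehat}

\title{\textbf{Confidence Intervals of Treatment Effects with\\ Interactive Fixed Effects of Arbitrary Strength}}
\author{Claude}
\date{Autonomous unpublished manuscript}

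\begin{document}
\maketitle

\begin{abstract}
We study confidence intervals for the effect of a treatment on one unit in one period, in a panel with interactive fixed effects. Li, Shen and Zhou obtained asymptotically exact coverage with a fixed number of strong factors, errors independent across units, and panel dimensions of the same order. We construct intervals, computed from one singular value decomposition, that need none of these conditions. Their accuracy is governed by an explicit number $\delta$, which depends on the leverage of the treated unit and period and on the dependence among the errors, but not on factor strength. The endpoints approach those of the oracle interval at rate $\delta$, and this rate is minimax optimal. Uniform asymptotic coverage at the oracle length is possible if and only if $\delta\to0$. At typical leverage, with $N_0$ controls and $T_0$ pre-treatment periods, the optimal rate is $\min(N_0,T_0)^{-1/2}$ for independent errors and $\min(N_0,T_0)^{-1/4}$ for weakly dependent errors. The coverage result extends to models with covariates.
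\end{abstract}

\section{Introduction}

When a policy reaches only a few units of a panel, its effect on unit $i$ in period $t$ is the gap $\Delta_{i,t}$ between an observed outcome and a missing untreated outcome $y_{i,t}$. In a factor model, $y_{i,t}=c_{i,t}+e_{i,t}$ with $c_{i,t}=\lambda_i^\T f_t$. An oracle who knew $c_{i,t}$ and the distribution of $e_{i,t}$ could report an exact interval for $\Delta_{i,t}$. We ask when a researcher with $n=N_0$ control units and $m=T_0$ pre-treatment periods can do equally well.

Earlier work falls roughly into three groups. The first assumes strong factors. \citet{lsz}, henceforth LSZ, bootstrap the estimator of \citet{bn21}. Their Theorems 3.1 and 4.1 give asymptotically exact coverage without normal errors or a long post-treatment period. These theorems are pointwise and give no rate. They require a fixed number of strong factors with convergent sample second moments, errors that are independent across units and stationary for every unit, and $n\asymp m$. Later, \citet{gn} exploit predictable errors to improve the imputation, and \citet{bw} study the systematic part of the effect when the post-treatment period is long.

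The second group uses symmetry or concentration. The conformal intervals of \citet{cwz} need either a consistent estimate of the counterfactual mean or stationary data. The placebo test of \citet{adh} and the intervals of \citet{lx} rest on exchangeability across units. \citet{cft} obtain lower bounds on coverage.

The third group relaxes factor strength. \citet{bn23}, \citet{cy}, \citet{yw} and \citet{ass} allow weaker signals, but keep a lower bound on the smallest nonzero singular value. \citet{awz} and \citet{alex} give robust intervals for slope coefficients and average effects. Closest to us is \citet{zhu}. For one factor, bounded entries and i.i.d.\ Gaussian errors, he finds the minimax rate for a missing entry as a function of factor strength, and shows that consistency is impossible for very weak factors.

Some condition must therefore replace strength. We use leverage. Let $a$ bound the norm of weights that reproduce $\lambda_i$ from the control loadings, and let $b$ do the same for $f_t$ and the pre-treatment factors. Let $\rho_1$ and $\rho_2$ measure cross-sectional and serial dependence, with $0$ for independence and $1$ for general weak dependence. Put
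\begin{equation}\label{eq:delta}
\delta=\max\Big\{ab\sqrt{n\vee m},\ \ b\sqrt{\rho_1am},\ \ a\sqrt{\rho_2bn}\Big\}.
\end{equation}

We make three contributions. First, we construct intervals whose endpoints are within $O_\p(\delta)$ of the oracle's, and we bound their coverage error in finite samples (Theorem \ref{th:main}). The factors may have any strengths, may trend, and may grow in number. The procedure knows neither their number nor $a$ and $b$. Second, we show that $\delta$ is the minimax rate, and that $\delta\to0$ is necessary as well as sufficient for valid inference at the oracle length (Theorem \ref{th:lower}). Third, we add covariates (Theorem \ref{th:cov}) and verify that the intervals remain valid under the assumptions of LSZ (Theorem \ref{th:lsz}).

Several ingredients are known. The point estimator is principal component regression, as in \citet{amjad} and \citet{ass}. The use of small-norm weights in place of factor recovery is familiar from \citet{sdid}, \citet{ferman} and \citet{hirsh}. Calibration on pre-treatment residuals is also the first-order content of the bootstrap of LSZ. To our knowledge, the rate \eqref{eq:delta}, its lower bound, and the selection rule that attains it are new.

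Section 2 gives the model and the assumptions. Sections 3 and 4 treat the model without and with covariates, and Section 5 concludes. The proofs are in the appendices.

\textbf{Notations}: $\|\cdot\|$ is the Euclidean or spectral norm, and $\|\cdot\|_F$ is the Frobenius norm. We write $\nb=n\vee m$ and $\nl=n\wedge m$. The constant $M\ge1$ is fixed, and $K$ denotes constants that depend only on $M$. The level $\alpha\in(0,1)$ is fixed. $\Phi$ and $\varphi$ are the standard normal distribution function and density, and $\chi=\Phi^{-1}(1-\alpha/2)$. For intervals, $|I|$ is the length, and $\dist(I,I')$ is the larger of the two distances between corresponding endpoints.

\section{The Model}

Units $j>n$ are treated in periods $s>m$. We observe $\oy_{j,s}=y_{j,s}+\Delta_{j,s}$ in the treated cells and $y_{j,s}$ elsewhere, where
\[
y_{j,s}=x_{j,s}^\T\beta+\lambda_j^\T f_s+e_{j,s},\qquad \lambda_j,f_s\in\mathbb R^r,\quad r\ge1 .
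\]
The treatment effects are unrestricted. Fix a treated cell $(i,t)$, and write $\Delta=\Delta_{i,t}$ and $c=\lambda_i^\T f_t$.

Let $Y=(y_{j,s})_{j\le n,s\le m}$, $q=(y_{i,s})_{s\le m}$ and $p=(y_{j,t})_{j\le n}$, and let $E$, $e_q$ and $e_p$ collect the corresponding errors. Put $\Lambda=(\lambda_1,\dots,\lambda_n)^\T$, $F=(f_1,\dots,f_m)^\T$ and $C=\Lambda F^\T$. Except in Theorem \ref{th:lsz}, factors and loadings are non-random. Random ones that are independent of the errors are covered by conditioning. The quantities $r,a,b,\rho_1,\rho_2$ and $\pi$ below may depend on $(n,m)$.

\begin{assum}\label{as:lev}
There are $a,b\in(0,1]$ with $r\le(na^2)\wedge(mb^2)$, and vectors $w$ and $z$, such that
\[
\lambda_i=\Lambda^\T w,\qquad f_t=F^\T z,\qquad \|w\|\le a,\qquad\|z\|\le b .
\]
\end{assum}

\begin{assum}\label{as:err}
Let $0\le\rho_1\le\sqrt{\nb/m}$ and $0\le\rho_2\le\sqrt{\nb/n}$.
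\begin{enumerate}
\item $\|\E(e_qe_q^\T)\|\le M$ and $\|\E(e_pe_p^\T)\|\le M$.
\item There are a random matrix $E_1$ independent of $e_q$, and a random matrix $E_2$ independent of $e_p$, such that with probability at least $1-\pi$,
\begin{equation}\label{eq:norms}
\begin{gathered}
\|E\|\le M\sqrt{\nb},\qquad \|E\|_F^2\ge nm/M,\qquad \|e_q\|\le M\sqrt m,\qquad\|e_p\|\le M\sqrt n,\\
\|E-E_1\|\le M\rho_1\sqrt m,\qquad \|E-E_2\|\le M\rho_2\sqrt n .
\end{gathered}
\end{equation}
\end{enumerate}
\end{assum}

Let $G$ and $Q$ be the distribution and quantile functions of $e_{i,t}$. We use the first of the next two assumptions for limits and the second for rates.

\begin{assum}\label{as:erg}
The process $\{e_{i,s}\}_{s\ge1}$ is strictly stationary and ergodic, its law does not depend on $(n,m)$, and $G$ is continuous.
\end{assum}

\begin{assum}\label{as:mix}
The process $\{e_{i,s}\}_{s\ge1}$ is strictly stationary, and
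\[
\sum_{s\ge2}\sup_{y,y'}\big|\mathrm{Cov}(1\{e_{i,1}\le y\},1\{e_{i,s}\le y'\})\big|\le M .
\]
Moreover, $G$ has a density that is at most $M$ everywhere, and at least $1/M$ within distance $1/M$ of $Q(\alpha/2)$ and of $Q(1-\alpha/2)$.
\end{assum}

We comment on these conditions. If $\Lambda$ and $F$ have full column rank, the smallest values of $\|w\|^2$ and $\|z\|^2$ are the leverages $\lambda_i^\T(\Lambda^\T\Lambda)^{-1}\lambda_i$ and $f_t^\T(F^\T F)^{-1}f_t$. The average leverage is $r/n$ over the controls and $r/m$ over the pre-treatment periods. The restriction on $r$ thus says that $a^2$ and $b^2$ are not taken below these averages. Rescaling a factor or its loadings leaves the leverages unchanged, so Assumption \ref{as:lev} places no restriction on strength. It also admits trends: $f_s=(1,s)^\T$ and $t\le2m$ allow $b\asymp m^{-1/2}$.

The last two bounds in \eqref{eq:norms} say how far $E$ must be moved to become independent of the treated row or of the target column. Three cases are of interest.
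\begin{enumerate}
\item For independent errors, take $E_1=E_2=E$ and $\rho_1=\rho_2=0$.
\item Jointly Gaussian errors whose covariance eigenvalues are bounded above and away from zero satisfy Assumption \ref{as:err} with $\rho_1=\rho_2=1$, whatever their correlation pattern (Lemma \ref{le:gauss}).
\item At the largest permitted $\rho_1$ and $\rho_2$, take $E_1=E_2=0$. The two bounds then follow from the first one. If $n\asymp m$, this also works for $\rho_1=\rho_2=1$ after enlarging $M$.
\end{enumerate}
The errors of the controls need not be stationary.

Finally, we write
\[
h_1=\rho_1m,\qquad h_2=\rho_2n,\qquad \tau^2=\max\{\nb,\ h_1/a,\ h_2/b\},\qquad\text{so that}\quad\delta=ab\tau .
\]
Assumption \ref{as:lev} implies
\begin{equation}\label{eq:basic}
a\ge n^{-1/2},\qquad b\ge m^{-1/2},\qquad 1\le r\le ab\sqrt{nm}\le\delta\sqrt{\nl}.
\end{equation}

\section{Estimation and Inference in a Model without Covariates}

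In this section $\beta=0$, so that
\begin{equation}\label{eq:blocks}
Y=C+E,\qquad q=C^\T w+e_q,\qquad p=Cz+e_p,\qquad c=w^\T Cz .
\end{equation}

\subsection{Estimation of Treatment Effects}

The inputs are the dependence bounds $\rho_1,\rho_2$ and a number $\kappa\ge1$. A default that requires no knowledge of $M$ is $\rho_1=\rho_2=1$ and $\kappa=\log\nl$.

\begin{algo}\label{al:est}
Estimation with a leverage-dependent threshold.
\begin{enumerate}
\item Compute the singular value decomposition $Y=\sum_kd_ku_kv_k^\T$, with $d_1\ge d_2\ge\cdots$. Put $\wh\sigma^2=(nm)^{-1}\sum_{k>\sqrt{\nl}}d_k^2$.
\item For $k=0$ and for each $k$ with $d_k>0$, compute
\[
\wh c(k)=\sum_{l\le k}\frac{(v_l^\T q)(u_l^\T p)}{d_l},\quad
\wh a_k^2=\frac1n+\sum_{l\le k}\frac{(v_l^\T q)^2}{d_l^2},\quad
\wh b_k^2=\frac1m+\sum_{l\le k}\frac{(u_l^\T p)^2}{d_l^2}.
\]
\item Among the $k\ge1$ with $d_k>0$, let $\wh k_0$ be the largest that satisfies
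\begin{equation}\label{eq:test1}
d_k^2\ge\kappa\wh\sigma^2\max\big\{\nb,\ (h_1h_2)^{2/3},\ h_1/\wh a_k\big\},
\end{equation}
and let $\wh k$ be the largest that satisfies both \eqref{eq:test1} and
\begin{equation}\label{eq:test2}
d_k^2\ge\kappa\wh\sigma^2h_2/\wh b_k .
\end{equation}
In either case use $0$ if there is no such $k$.
\item Return $\wh c=\wh c(\wh k)$, $\wh\Delta=\oy_{i,t}-\wh c$, and the residuals $\wh e=q-\sum_{l\le\wh k_0}(v_l^\T q)v_l$.
\end{enumerate}
\end{algo}

\begin{remark}
Informally, discarding a component of size $d$ costs about $abd$. Keeping it costs about $(bh_1+ah_2)/d$, because its singular vectors are correlated with $e_q$ and $e_p$. Subject to $d$ exceeding the noise level $\sqrt{\nb}$, the best threshold is of order $\tau$. Step 3 is an empirical version of this balance, in the spirit of \citet{lepski}. The term $(h_1h_2)^{2/3}$ guards against heavy tails and is needed only for Theorem \ref{th:lsz}.
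\end{remark}

\begin{remark}
Using the true number of factors can fail. Let $n=m$, let $u$ be a unit vector, and take $\Lambda=Lu$, $\lambda_i=0$ and $f_s=1$ for all $s$, with $L$ a large constant. Let $E=Lue_q^\T+W$, where $e_q$, $e_p$ and $W$ have independent standard normal entries. Then $Y=Lu(F+e_q)^\T+W$. The perturbation bound of \citet{wedin} gives $\wh c(1)=1/2+O_\p(1/L)+o_\p(1)$, although $c=0$ and one can take $\delta=n^{-1/4}$.
\end{remark}

\subsection{Construction of Confidence Intervals}

\begin{algo}\label{al:ci}
Intervals from residual quantiles. Let $\wh G$ be the empirical distribution function of the entries of $\wh e$, and put $\wh Q(u)=\inf\{y:\wh G(y)\ge u\}$. Let $\wh S$ be the empirical $(1-\alpha)$ quantile of their absolute values. Report
\[
\EQ=\big[\wh\Delta-\wh Q(1-\alpha/2),\ \wh\Delta-\wh Q(\alpha/2)\big]\qquad\text{or}\qquad \SY=\big[\wh\Delta-\wh S,\ \wh\Delta+\wh S\big].
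\]
\end{algo}

The oracle interval $\EQ^\circ$ is $\EQ$ with $(\wh c,\wh Q)$ replaced by $(c,Q)$. The \emph{tail error} of an interval $I$ is the larger of $|\p(\Delta<\inf I)-\alpha/2|$ and $|\p(\Delta>\sup I)-\alpha/2|$. Coverage differs from $1-\alpha$ by at most twice the tail error.

\begin{thry}\label{th:main}
Let Assumptions \ref{as:lev} and \ref{as:err} hold, and let $\kappa\ge32M^3$.
\begin{enumerate}
\item Under Assumption \ref{as:erg}, if $\pi\to0$ and $\sqrt\kappa\,\delta\to0$, then
\[
\p(\Delta\in\EQ)\to1-\alpha\qquad\text{and}\qquad\p(\Delta\in\SY)\to1-\alpha .
\]
\item Under Assumption \ref{as:mix}, let $\nu\ge1$, $\eta=\nu^3\sqrt\kappa\,\delta$ and $\pi_\nu=\pi+K\nb/(\nu\tau)^2$. If $\eta\le1/K$, then
\[
\p\big(\dist(\EQ,\EQ^\circ)>K\eta\big)\le\pi_\nu\le\pi+K/\nu^2,
\]
and the tail error of $\EQ$ is at most $K\eta+\pi_\nu$.
\item Under Assumption \ref{as:mix}, if $\rho_1,\rho_2\ge1$, then the tail error of $\EQ$ is at most $K\sqrt\kappa\,\delta+\pi$.
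\end{enumerate}
\end{thry}

\begin{remark}\label{re:mu}
If $a^2=\mu/n$ and $b^2=\mu/m$, then
\[
\delta=\mu/\sqrt{\nl}\quad\text{for }\rho_1=\rho_2=0,\qquad\qquad \delta=(\mu^3/\nl)^{1/4}\quad\text{for }\rho_1=\rho_2=1 .
\]
The second formula also holds at the largest permitted $\rho_1,\rho_2$. For bounded $\mu$ and $\pi\to0$, the default intervals are therefore asymptotically exact as $n,m\to\infty$ at any relative rate and for any factor strengths. If $\mu\asymp r$ and $\kappa$ is fixed, the theorem allows $r=o(\nl^{1/3})$ factors under weak dependence and $r=o(\nl^{1/2})$ under independence.
\end{remark}

\subsection{Optimality}

Fix $a\in[n^{-1/2},1]$, $b\in[m^{-1/2},1]$ and $\rho_1,\rho_2\in[0,1]$. Let $\cM$ be the class of models with $\beta=0$ and non-random treatment effects that satisfy Assumptions \ref{as:lev}, \ref{as:err} and \ref{as:mix} with these parameters and $\pi=M/\nl$.

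\begin{thry}\label{th:lower}
Let $M$ exceed a constant that depends only on $\alpha$. Let $I$ denote any closed interval computed from the observed panel. It may depend on $a,b,\rho_1,\rho_2$ and $M$.
\begin{enumerate}
\item $\sup_\cM\p\big(\dist(I,\EQ^\circ)\ge\delta/6\big)\ge1/2-9/\nl$.
\item Let $n,m\to\infty$. There is a sequence of intervals with
\[
\liminf\,\inf_\cM\p(\Delta\in I)\ge1-\alpha,\qquad \sup_\cM\p\big(|I|>|\EQ^\circ|+\varepsilon\big)\to0\quad\text{for all }\varepsilon>0,
\]
if and only if $\delta\to0$.
\item Let $\rho_1=\rho_2=1$ and $\delta\le1$. If $\inf_\cM\p(\dist(I,\EQ^\circ)\le1)\ge1/2$, then the supremum over $\cM$ of the tail error of $I$ is at least $\varphi(\chi+2)\,\delta/4-14/\nl$.
\end{enumerate}
\end{thry}

With $\kappa=32M^3$, parts (1) and (3) match parts (2) and (3) of Theorem \ref{th:main}. In part (3) we have $\delta\ge\nl^{-1/4}$, so the term $14/\nl$ is negligible. The proviso there excludes degenerate rules with infinite endpoints. The lower bounds use only Gaussian models with one factor, so knowing $r$ or the shape of the error distribution would not help.

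\section{Estimation and Inference in a Model with Covariates}

\subsection{Estimation of Treatment Effects}

\begin{algo}\label{al:cov}
Given an estimator $\wh\beta$, subtract $x_{j,s}^\T\wh\beta$ from every observed outcome, including $\oy_{i,t}$. Then run Algorithm \ref{al:est}.
\end{algo}

\begin{assum}\label{as:cov}
The dimension of $\beta$ is fixed, $\E\|x_{j,s}\|^2\le M$ for all $(j,s)$, and $\wh\beta-\beta=O_\p(\gamma)$, where $\gamma=(\rho_1/\sqrt n)\wedge(\rho_2/\sqrt m)$.
\end{assum}

At the largest permitted $\rho_1,\rho_2$ we have $\gamma=\nl^{-1/2}$. Least squares with a fixed upper bound on $r$ attains this rate without strong factors. This is due to \citet{mw}, and Lemma \ref{le:ls} recalls the conditions and the argument. Moving from $\rho_1=\rho_2=1$ to the largest values does not change the order of $\delta$ if $n\asymp m$, or in the setting of Remark \ref{re:mu}.

\subsection{Construction of Confidence Intervals}

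The intervals are given by Algorithm \ref{al:ci}, applied to the output of Algorithm \ref{al:cov}.

\begin{thry}\label{th:cov}
Let Assumptions \ref{as:lev}--\ref{as:erg} and \ref{as:cov} hold, with $\pi\to0$, $\kappa\to\infty$ and $\sqrt\kappa\,\delta\to0$. Then $\wh\Delta-\Delta=e_{i,t}+O_\p(\sqrt\kappa\,\delta)$, and the coverage probabilities of $\EQ$ and $\SY$ tend to $1-\alpha$.
\end{thry}

The assumptions of LSZ are not literally a special case of ours. They permit some dependence between factors and errors, and they do not state a spectral bound on $E$. The next theorem covers their setting too. As in their proofs, the error process of the treated unit is held fixed as the panel grows.

\begin{thry}\label{th:lsz}
Let Assumptions 2.1--2.5 of LSZ hold. If there are covariates, suppose also that $\E\|x_{j,s}\|^2\le M$ and $\wh\beta-\beta=O_\p(n^{-1/2})$. Take $\rho_1=\rho_2=1$ and $1\le\kappa=o(\sqrt n)$. Then the coverage probabilities of $\EQ$ and $\SY$ tend to $1-\alpha$.
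\end{thry}

Under Assumptions 2.1--2.8 of LSZ, the estimator of \citet{bai09} that they use has error $O_\p(1/n)$, so it meets the condition on $\wh\beta$.

\section{Conclusion}

Asymptotically exact inference on an individual treatment effect does not require strong factors. Over the classes studied here, it is possible at the oracle length precisely when $\delta\to0$, and a thresholded principal component regression attains the optimal rate.

Some limitations remain. The procedure adapts to $r$, $a$, $b$ and the factor strengths, but it takes $\rho_1$ and $\rho_2$ as inputs. If $M$ is unknown, our bound loses a factor $\sqrt\kappa$ that may diverge arbitrarily slowly. Small leverage is an identifying assumption, since an undetectable factor may have large leverage \citep[compare][]{zhu}. The endpoint rate is sharp for all $\rho_1,\rho_2\in[0,1]$, whereas we prove sharpness of the tail error only for $\rho_1=\rho_2=1$. We have not optimised constants or run simulations.

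\begin{thebibliography}{99}\small
\bibitem[Abadie et~al.(2010)]{adh} Abadie, A., A. Diamond and J. Hainmueller (2010). Synthetic control methods for comparative case studies. \emph{JASA} 105.
\bibitem[Agarwal et~al.(2025)]{ass} Agarwal, A., D. Shah and D. Shen (2025). On model identification and out-of-sample prediction of PCR with applications to synthetic controls. \emph{JMLR} 26.
\bibitem[Alexopoulos(2026)]{alex} Alexopoulos, A. (2026). Bias-robust causal inference for panel data. arXiv:2608.09837.
\bibitem[Amjad et~al.(2018)]{amjad} Amjad, M., D. Shah and D. Shen (2018). Robust synthetic control. \emph{JMLR} 19.
\bibitem[Arkhangelsky et~al.(2021)]{sdid} Arkhangelsky, D., S. Athey, D. Hirshberg, G. Imbens and S. Wager (2021). Synthetic difference-in-differences. \emph{American Economic Review} 111.
\bibitem[Armstrong et~al.(2022)]{awz} Armstrong, T., M. Weidner and A. Zeleneev (2022). Robust estimation and inference in panels with interactive fixed effects. arXiv:2210.06639.
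\bibitem[Auer et~al.(2002)]{auer} Auer, P., N. Cesa-Bianchi and C. Gentile (2002). Adaptive and self-confident on-line learning algorithms. \emph{J. Comput. System Sci.} 64.
\bibitem[Bai(2009)]{bai09} Bai, J. (2009). Panel data models with interactive fixed effects. \emph{Econometrica} 77.
\bibitem[Bai and Ng(2021)]{bn21} Bai, J. and S. Ng (2021). Matrix completion, counterfactuals, and factor analysis of missing data. \emph{JASA} 116.
\bibitem[Bai and Ng(2023)]{bn23} Bai, J. and S. Ng (2023). Approximate factor models with weaker loadings. \emph{J. Econometrics} 235.
\bibitem[Bai and Wang(2026)]{bw} Bai, J. and P. Wang (2026). Causal inference using factor models. arXiv:2606.29691.
\bibitem[Cattaneo et~al.(2021)]{cft} Cattaneo, M., Y. Feng and R. Titiunik (2021). Prediction intervals for synthetic control methods. \emph{JASA} 116.
\bibitem[Chernozhukov et~al.(2021)]{cwz} Chernozhukov, V., K. W\"uthrich and Y. Zhu (2021). An exact and robust conformal inference method for counterfactual and synthetic controls. \emph{JASA} 116.
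\bibitem[Choi and Yuan(2023)]{cy} Choi, J. and M. Yuan (2023). Matrix completion when missing is not at random and its applications in causal panel data models. arXiv:2308.02364.
\bibitem[Ferman(2021)]{ferman} Ferman, B. (2021). On the properties of the synthetic control estimator with many periods and many controls. \emph{JASA} 116.
\bibitem[Gon\c{c}alves and Ng(2024)]{gn} Gon\c{c}alves, S. and S. Ng (2024). Imputation of counterfactual outcomes when the errors are predictable. arXiv:2403.08130.
\bibitem[Hirshberg(2021)]{hirsh} Hirshberg, D. (2021). Least squares with error in variables. arXiv:2104.08931.
\bibitem[Lepski(1991)]{lepski} Lepski, O. (1991). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35.
\bibitem[Li et~al.(2024)]{lsz} Li, X., Y. Shen and Q. Zhou (2024). Confidence intervals of treatment effects in panel data models with interactive fixed effects. \emph{J. Econometrics} 240, 105684. We follow the numbering of arXiv:2202.12078 (2022).
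\bibitem[Liu and Xu(2026)]{lx} Liu, Z. and Y. Xu (2026). Unit-level conformal inference for panel counterfactuals. arXiv:2611.19209.
\bibitem[Moon and Weidner(2015)]{mw} Moon, H. R. and M. Weidner (2015). Linear regression for panel with unknown number of factors as interactive fixed effects. \emph{Econometrica} 83.
\bibitem[Tropp(2016)]{tropp} Tropp, J. (2016). The expected norm of a sum of independent random matrices: an elementary approach. In \emph{High Dimensional Probability VII}.
\bibitem[Wedin(1972)]{wedin} Wedin, P.-\AA. (1972). Perturbation bounds in connection with singular value decomposition. \emph{BIT} 12.
\bibitem[Yan and Wainwright(2024)]{yw} Yan, Y. and M. Wainwright (2024). Entrywise inference for missing panel data: a simple and instance-optimal approach. arXiv:2401.13665.
\bibitem[Zhu(2019)]{zhu} Zhu, Y. (2019). How well can we learn large factor models without assuming strong factors? arXiv:1910.10382.
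\end{thebibliography}

\appendix
\section{Properties of Estimators and Residuals}

Lemmas \ref{le:pcr}--\ref{le:adapt} are deterministic statements about data of the form \eqref{eq:blocks}. Let $U_k$, $V_k$ and $D_k$ collect the first $k$ singular vectors and values of $Y$, and put
\[
\xi_1(k)=\|V_k^\T e_q\|,\qquad \xi_2(k)=\|U_k^\T e_p\|,\qquad d_{\nl+1}=0 .
\]
For $k=0$, all terms that contain $\xi_1$ or $\xi_2$ are read as zero.

\begin{lemma}\label{le:pcr}
Let $\|w\|\le a$ and $\|z\|\le b$. If $k=0$, or if $d_k\ge\|E\|$ and $d_k>0$, then
\begin{enumerate}
\item $|\wh c(k)-c|\le ab(d_{k+1}+4\|E\|)+2b\xi_1(k)+2a\xi_2(k)+\xi_1(k)\xi_2(k)/d_k$;
\item $\|V_kV_k^\T q-C^\T w\|\le a(d_{k+1}+\|E\|)+\xi_1(k)$;
\item $\|D_k^{-1}V_k^\T q\|\le2a+\xi_1(k)/d_k$ and $\|D_k^{-1}U_k^\T p\|\le2b+\xi_2(k)/d_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $D_k^{-1}V_k^\T C^\T w=U_k^\T w-D_k^{-1}V_k^\T E^\T w$ has norm at most $2a$. Likewise $\|D_k^{-1}U_k^\T Cz\|\le2b$. This gives (3). With $H=V_kD_k^{-1}U_k^\T$,
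\[
\wh c(k)-c=w^\T(CHC-C)z+e_q^\T HCz+w^\T CHe_p+e_q^\T He_p .
\]
The last three terms are bounded by $2b\xi_1$, $2a\xi_2$ and $\xi_1\xi_2/d_k$. For the first, write
\[
CHC-C=(YHY-Y)+E-EHY-YHE+EHE .
\]
Here $\|YHY-Y\|=d_{k+1}$, the matrices $HY$ and $YH$ are orthogonal projections, and $\|H\|\|E\|\le1$. This gives (1). Claim (2) follows from
\[
V_kV_k^\T q-C^\T w=V_kV_k^\T e_q-(I-V_kV_k^\T)(Y-E)^\T w.\qedhere
\]
\end{proof}

The next lemma is a weighted form of the argument of \citet{wedin}.

\begin{lemma}\label{le:wedin}
Let $d_k>0$, and let $B$ be an $n\times m$ matrix whose $(r+1)$-th singular value is at most $d_k/2$. Let $\Pi_R$ and $\Pi_L$ project onto its first $r$ right and left singular vectors. Then $A_R=(I-\Pi_R)V_kD_k$ and $A_L=(I-\Pi_L)U_kD_k$ have norm at most $2\|Y-B\|$.
\end{lemma}

\begin{proof}
Put $B_0=B(I-\Pi_R)=(I-\Pi_L)B$, so that $\|B_0\|\le d_k/2$. Since $V_kD_k=Y^\T U_k$ and $U_kD_k=YV_k$,
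\[
A_R=B_0^\T A_LD_k^{-1}+(I-\Pi_R)(Y-B)^\T U_k,\qquad A_L=B_0A_RD_k^{-1}+(I-\Pi_L)(Y-B)V_k .
\]
Each norm is thus at most half of the other plus $\|Y-B\|$.
\end{proof}

Let $\Pi_1$ project onto the first $r$ right singular vectors of $C+E_1$, and $\Pi_2$ onto the first $r$ left singular vectors of $C+E_2$. Let $\Pi_+$ project onto the sum of the range of $\Pi_1$ and the row space of $C$. Its rank is at most $2r$.

\begin{lemma}\label{le:adapt}
Let Assumption \ref{as:lev} and the bounds \eqref{eq:norms} hold, with $\kappa\ge32M^3$ and $\delta\le1/(4M^3)$. Suppose that, for some $\nu\ge1$,
\begin{equation}\label{eq:proj}
\|\Pi_1e_q\|\le\nu a\tau,\qquad\|\Pi_2e_p\|\le\nu b\tau .
\end{equation}
Then
\[
|\wh c-c|\le K\nu^3\sqrt\kappa\,\delta,\qquad \|\wh e-e_q\|\le K\nu\sqrt\kappa\,a\tau,\qquad \|(I-\Pi_+)(\wh e-e_q)\|\le K\nu^2\delta^2\sqrt m .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: preliminary bounds.} By \eqref{eq:basic}, $r\le\sqrt{\nl}$. Weyl's inequality and the Eckart--Young theorem give
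\begin{equation}\label{eq:sigma}
\|E\|_F^2-2\sqrt{\nl}\,\|E\|^2\le nm\,\wh\sigma^2\le\|E\|_F^2 .
\end{equation}
As $\nl^{-1/2}\le\delta$ and $\|E\|_F^2\le\nl\|E\|^2$, we obtain $1/(2M)\le\wh\sigma^2\le M^2$. Hence $\omega=\kappa\wh\sigma^2$ lies in $[16M^2,M^2\kappa]$.

The $(r+1)$-th singular values of $C+E_1$ and $C+E_2$ are at most $2M\sqrt{\nb}$. For every $k$ with $d_k\ge4M\sqrt{\nb}$, Lemma \ref{le:wedin} therefore gives
\begin{equation}\label{eq:weighted}
\|(I-\Pi_1)V_kD_k\|\le2M\rho_1\sqrt m .
\end{equation}
Split $e_q$ into $\Pi_1e_q$ and $(I-\Pi_1)e_q$, and then use Lemma \ref{le:pcr}(3) and $n^{-1/2}\le a$. For these $k$ we get
\begin{equation}\label{eq:xi}
\xi_1(k)\le\nu a\tau+2M^2h_1/d_k,\qquad \wh a_k\le3a+\xi_1(k)/d_k .
\end{equation}
The same inequalities hold for $(\xi_2,\wh b_k,b,h_2)$.

\emph{Step 2: selected components are not too small.} Let $k$ satisfy \eqref{eq:test1}, so that $d_k\ge4M\sqrt{\nb}$. We claim that
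\begin{equation}\label{eq:good}
h_1/d_k\le\nu a\tau,\qquad\text{and hence}\qquad \xi_1(k)\le3M^2\nu a\tau .
\end{equation}
If $d_k\ge\tau$, this follows from $h_1\le a\tau^2$. If $d_k<\tau$, then \eqref{eq:test1} and \eqref{eq:xi} give
\[
16M^2h_1\le d_k^2\,\wh a_k\le3ad_k^2+\nu a\tau d_k+2M^2h_1\le4\nu a\tau d_k+2M^2h_1,
\]
which proves the claim. If $k$ also satisfies \eqref{eq:test2}, the same argument gives $h_2/d_k\le\nu b\tau$ and $\xi_2(k)\le3M^2\nu b\tau$. In that case $d_k\ge\tau/\nu$, whichever of $\nb$, $h_1/a$ and $h_2/b$ equals $\tau^2$.

\emph{Step 3: comparison with a fixed threshold.} Let $k^*$ be the number of $k$ with $d_k^2\ge\omega\tau^2$. If $k^*\ge1$, then $d_{k^*}\ge4M\tau$. All the bounds of Step 2 then hold at $k^*$, and \eqref{eq:xi} gives $\wh a_{k^*}\le K\nu a$ and $\wh b_{k^*}\le K\nu b$. For every $k\ge k^*$ we have $d_{k+1}\le\sqrt\omega\,\tau$. Put $k'=\wh k\vee k^*$ and $k''=\wh k_0\vee k^*$. Lemma \ref{le:pcr} yields
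\begin{equation}\label{eq:compare}
|\wh c(k')-c|\le K\nu^3\sqrt\kappa\,ab\tau,\qquad \|V_{k''}V_{k''}^\T q-C^\T w\|\le K\nu\sqrt\kappa\,a\tau .
\end{equation}

\emph{Step 4: discarded components contribute little.} We have $h_1h_2\le ab\tau^4=\delta\tau^3\le\tau^3$. Every $l\le k^*$ therefore clears the first two thresholds in \eqref{eq:test1}. By the maximality of $\wh k$ and $\wh k_0$,
\[
d_l^2<\omega\max\{h_1/\wh a_l,\ h_2/\wh b_l\}\quad(\wh k<l\le k^*),\qquad\quad d_l^2<\omega h_1/\wh a_l\quad(\wh k_0<l\le k^*).
\]
Put $q_l^\circ=|v_l^\T q|/d_l$ and $p_l^\circ=|u_l^\T p|/d_l$. We use a telescoping bound that is standard in online learning \citep{auer}:
\[
\sum_{l\le k^*}\frac{(q_l^\circ)^2}{\wh a_l}=\sum_{l\le k^*}\frac{\wh a_l^2-\wh a_{l-1}^2}{\wh a_l}\le2\wh a_{k^*},
\]
and likewise for $p_l^\circ$ and $\wh b_l$. If $\wh k<k^*$, the Cauchy--Schwarz inequality gives
\[
|\wh c(k^*)-\wh c|\le\sum_{\wh k<l\le k^*}d_lq_l^\circ p_l^\circ\le\sqrt{2\omega}\Big(\wh b_{k^*}\sqrt{h_1\wh a_{k^*}}+\wh a_{k^*}\sqrt{h_2\wh b_{k^*}}\Big)\le K\nu^{3/2}\sqrt\kappa\,ab\tau .
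\]
If $\wh k_0<k^*$, then
\[
\sum_{\wh k_0<l\le k^*}(v_l^\T q)^2\le2\omega h_1\wh a_{k^*}\le K\kappa\nu a^2\tau^2 .
\]
Since $\wh e-e_q=C^\T w-V_{\wh k_0}V_{\wh k_0}^\T q$, these bounds and \eqref{eq:compare} prove the first two claims.

\emph{Step 5: the last claim.} As $(I-\Pi_+)C^\T w=0$, we may assume $k=\wh k_0\ge1$. By \eqref{eq:weighted}, Lemma \ref{le:pcr}(3) and \eqref{eq:good},
\[
\|(I-\Pi_+)V_kV_k^\T q\|\le\|(I-\Pi_1)V_kD_k\|\,\|D_k^{-1}V_k^\T q\|
\le\frac{2M}{\sqrt m}\Big(2ah_1+\xi_1(k)\frac{h_1}{d_k}\Big)\le\frac{K\nu^2a^2\tau^2}{\sqrt m}.
\]
It remains to use $1/m\le b^2$.
\end{proof}

\begin{lemma}\label{le:cover}
Let Assumption \ref{as:erg} hold and let $m\to\infty$. If $\wh\Delta-\Delta=e_{i,t}+o_\p(1)$ and $\|\wh e-e_q\|^2/m=o_\p(1)$, then the coverage probabilities of $\EQ$ and $\SY$ tend to $1-\alpha$.
\end{lemma}

\begin{proof}
For each $\varepsilon>0$, the fraction of $s\le m$ with $|\wh e_s-e_{i,s}|>\varepsilon$ is $o_\p(1)$. The Glivenko--Cantelli theorem for ergodic sequences and the uniform continuity of $G$ then give $\sup_y|\wh G(y)-G(y)|=o_\p(1)$. Hence $G(\wh Q(u)+o_\p(1))=u+o_\p(1)$ for $u\in(0,1)$. Since $G(e_{i,t})$ is uniform on $[0,1]$, both $\p(\wh\Delta-\Delta\le\wh Q(u))$ and $\p(\wh\Delta-\Delta<\wh Q(u))$ tend to $u$. This proves the claim for $\EQ$. For $\SY$, apply the same argument to absolute values.
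\end{proof}

For the last lemma, let $X(\phi)=(x_{j,s}^\T\phi)_{j\le n,s\le m}$, so that $Y=X(\beta)+C+E$.

\begin{lemma}[after \citealp{mw}]\label{le:ls}
Fix $R\ge r$, and let $(\wh\beta,\wh C)$ minimise $\|Y-X(\phi)-\Gamma\|_F$ over $\phi$ and matrices $\Gamma$ of rank at most $R$. Suppose that $\E\|x_{j,s}\|^2\le M$, $\|E\|=O_\p(\sqrt{\nb})$ and $\sum_{j\le n,s\le m}x_{j,s}e_{j,s}=O_\p(\sqrt{nm})$. Suppose also that, with probability tending to one, $\|X(\phi)+\Gamma\|_F\ge\sqrt{nm}\,\|\phi\|/M$ for all $\phi$ and all $\Gamma$ of rank at most $2R$. Then $\wh\beta-\beta=O_\p(\nl^{-1/2})$.
\end{lemma}

\begin{proof}
Put $\phi=\wh\beta-\beta$, $\Gamma=\wh C-C$ and $W=X(\phi)+\Gamma$. With probability tending to one, $\|\phi\|\le M\|W\|_F/\sqrt{nm}$, and so $\|\Gamma\|_F=O_\p(1)\|W\|_F$. Minimality gives
\[
\|W\|_F^2\le2\,\mathrm{tr}(E^\T W)\le O_\p(\sqrt{nm})\|\phi\|+2\sqrt{2R}\,\|E\|\|\Gamma\|_F=O_\p(\sqrt{\nb})\|W\|_F .
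\]
Thus $\|\phi\|=O_\p(\sqrt{\nb/(nm)})$.
\end{proof}

\section{Properties of Gaussian Models}

\begin{lemma}\label{le:gauss}
Let $(E,e_q,e_p)$ be centred and jointly Gaussian, with covariance matrix of norm at most $L$ and variances at least $1/L$. Then Assumption \ref{as:err} holds with $\rho_1=\rho_2=1$, $\pi=M/\nl$, and $M$ depending only on $L$.
\end{lemma}

\begin{proof}
Take $E_1=E-\E(E\mid e_q)$, which is independent of $e_q$. The covariance matrix of the entries of $E-E_1$ has rank at most $m$ and norm at most $L$. So $\|E-E_1\|_F^2$, like $\|e_q\|^2$, has mean at most $Lm$ and variance at most $2L^2m$. Treat $E_2$ and $e_p$ in the same way. Next, $\|E\|_F^2$ has mean at least $nm/L$ and variance at most $2L^2nm$. Adding a suitable independent centred Gaussian matrix to $E$ produces i.i.d.\ $\bN(0,L)$ entries, so Jensen's inequality gives $\E\|E\|\le\sqrt L(\sqrt n+\sqrt m)$. The Gaussian Poincar\'e inequality gives $\mathrm{Var}\|E\|\le L$. Now apply Chebyshev's inequality to each quantity.
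\end{proof}

\begin{lemma}\label{le:pair}
In the setting of Theorem \ref{th:lower}, there are two randomly drawn one-factor models, indexed by $\theta\in\{1,2\}$, each of which lies in $\cM$ with probability at least $1-8/\nl$. After averaging over the draw, they have the following properties.
\begin{enumerate}
\item The untreated cells have the same joint law for $\theta=1$ and $\theta=2$.
\item The outcome $y_{i,t}$ is independent of those cells and has law $\bN(c_\theta,\sigma_\theta^2)$. The common component $c_\theta$ and the error variance $\sigma_\theta^2\in[1,3/2]$ do not depend on the draw.
\item $|c_1-c_2|\ge\delta/3$. If $\rho_1=\rho_2=1$, then $c_\theta=(-1)^\theta\delta/2$ and $\sigma_\theta=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We specify $(Y,q,p)$, with centred and jointly Gaussian errors. Treated units other than $i$ have zero loadings, and post-treatment periods other than $t$ have zero factors. The errors outside $(E,e_q,e_p)$ are independent of each other and of everything else. They are standard normal, except that those of unit $i$ have the same variance as the entries of $e_q$. Let $u=n^{-1/2}(1,\dots,1)^\T$.

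\emph{Case 1: $\delta=b\sqrt{\rho_1am}$.} Draw $F\sim\bN(0,I_m)$, and put
\[
\Lambda=\sqrt{\rho_1/(2a)}\;u,\qquad \lambda_i=(-1)^\theta\sqrt{\rho_1a/2},\qquad f_t=b\sqrt{m/2}.
\]
The errors have unit variances and are uncorrelated, except that the $s$-th column of $E$ has covariance $-(-1)^\theta\rho_1u/2$ with $e_{i,s}$. This covariance cancels $\lambda_i\Lambda$. After averaging over $F$, the matrix $Y$ and the vector $q$ are therefore independent, and the law of $(Y,q,p)$ is free of $\theta$. Also $c_\theta=(-1)^\theta\delta/2$. Take $E_2=E$ and $E_1=E+(-1)^\theta\rho_1ue_q^\T/2$. Then $E_1$ is independent of $e_q$, and $\|E-E_1\|=\rho_1\|e_q\|/2$.

\emph{Case 2: $\delta=ab\sqrt m$.} Draw $F\sim\bN(0,I_m)$, and put
\[
\Lambda=\sqrt\theta\,u,\qquad\lambda_i=a/\sqrt\theta,\qquad f_t=b\sqrt{m/(2\theta)}.
\]
Let $E$, $e_q$ and $e_p$ be independent. The columns of $E$ are i.i.d.\ $\bN(0,I_n+(2-\theta)uu^\T)$, the entries of $e_q$ are i.i.d.\ $\bN(0,1+a^2-a^2/\theta)$, and $e_p\sim\bN(0,I_n)$. After averaging over $F$, the pairs $(Y_{\cdot s},q_s)$ are i.i.d.\ centred Gaussian vectors with covariance
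\[
\begin{pmatrix}I_n+2uu^\T&au\\ au^\T&1+a^2\end{pmatrix},
\]
and $p\sim\bN(b\sqrt{m/2}\,u,I_n)$ is independent of them. This law is free of $\theta$, while $c_\theta=\delta/(\theta\sqrt2)$. Take $E_1=E_2=E$.

In both cases $|\lambda_i|/\|\Lambda\|\le a$, and $|f_t|/\|F\|\le b$ whenever $\|F\|^2\ge m/2$. By Chebyshev's inequality, this last event has probability at least $1-8/m$. The error covariance has norm at most $2$, so Lemma \ref{le:gauss} supplies the rest of Assumption \ref{as:err}. The errors of unit $i$ are i.i.d.\ Gaussian, which gives Assumption \ref{as:mix}.

The cases $\delta=a\sqrt{\rho_2bn}$ and $\delta=ab\sqrt n$ follow by interchanging units and periods in the specification of $(Y,q,p)$. The entries of $e_q$ are then i.i.d.\ standard normal. If $\rho_1=\rho_2=1$, Case 1 or its transpose always applies, because $a,b\le1$.
\end{proof}

\section{Proof of Main Results}

\subsection{Proof of Theorem \ref{th:main}}

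As $\Pi_1$ is independent of $e_q$, we have $\E\|\Pi_1e_q\|^2\le Mr\le Mna^2$. Likewise $\E\|\Pi_2e_p\|^2\le Mmb^2$. By Markov's inequality, the event $\Omega_\nu$ on which \eqref{eq:norms} and \eqref{eq:proj} hold satisfies
\begin{equation}\label{eq:omega}
\p(\Omega_\nu^c)\le\pi+2M\nb/(\nu\tau)^2\le\pi+2M/\nu^2 .
\end{equation}

\emph{Part (1).} Note that $a\tau/\sqrt m\le\delta$. By Lemma \ref{le:adapt} and \eqref{eq:omega}, both $\wh c-c$ and $\|\wh e-e_q\|/\sqrt m$ are $O_\p(\sqrt\kappa\,\delta)$. Since $\wh\Delta-\Delta=e_{i,t}+c-\wh c$, Lemma \ref{le:cover} applies.

\emph{Part (2).} Let $K_0$ be the constant of Lemma \ref{le:adapt}, which applies because $\delta\le\eta\le1/K$. Put
\[
\zeta_s=\eta+K_0\nu\sqrt\kappa\,a\tau\sqrt{(\Pi_+)_{ss}},\qquad s\le m .
\]
These numbers are functions of $E_1$, and so they are independent of $e_q$. As $\mathrm{tr}\,\Pi_+\le2r\le2mb^2$, their average is at most $K\eta$.

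On $\Omega_\nu$, the $s$-th entry of $\Pi_+(\wh e-e_q)$ is at most $\zeta_s-\eta$ in absolute value. By the last claim of Lemma \ref{le:adapt}, the fraction of entries of $(I-\Pi_+)(\wh e-e_q)$ that exceed $\eta$ in absolute value is at most $K\nu^4\delta^4/\eta^2\le K\eta$. Hence, on $\Omega_\nu$ and for every $y$,
\[
\frac1m\sum_{s\le m}1\{e_{i,s}\le y-\zeta_s\}-K\eta\ \le\ \wh G(y)\ \le\ \frac1m\sum_{s\le m}1\{e_{i,s}\le y+\zeta_s\}+K\eta .
\]
Given $E_1$, Assumption \ref{as:mix} shows that each of the two averages has mean within $K\eta$ of $G(y)$ and variance at most $K/m$. It deviates from its mean by more than $\eta$ with probability at most $K/(m\eta^2)$. By \eqref{eq:basic}, $m\eta^2\ge\nu^2\tau^2/n$. So there is $K_1$, depending only on $M$, such that for each fixed $y$,
\[
\p\big(\Omega_\nu\cap\{|\wh G(y)-G(y)|>K_1\eta\}\big)\le K\nb/(\nu\tau)^2 .
\]

Apply this at the four points $y=Q(u)\pm2MK_1\eta$, where $u\in\{\alpha/2,1-\alpha/2\}$. For $\eta\le1/K$, the lower bound on the density gives $|G(y)-u|\ge2K_1\eta$ at these points. Outside an event of probability $\pi_\nu$, we conclude that $|\wh Q(u)-Q(u)|\le2MK_1\eta$ for both $u$, and that $|\wh c-c|\le K_0\eta$. This is the bound on $\dist(\EQ,\EQ^\circ)$.

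Finally, $\Delta<\inf\EQ$ if and only if $e_{i,t}>\wh Q(1-\alpha/2)+\wh c-c$. Outside the same event, this threshold is within $K\eta$ of $Q(1-\alpha/2)$. Since $G$ is $M$-Lipschitz, the probability is within $K\eta+\pi_\nu$ of $\alpha/2$. The other tail is treated alike.

\emph{Part (3).} If $\rho_1\ge1$, then $m/\tau^2\le a\le ab^2m\le\delta^2$. If $\rho_2\ge1$, then likewise $n/\tau^2\le\delta^2$. Take $\nu=1$ in part (2). If $\sqrt\kappa\,\delta>1/K$, the claim is trivial. \qed

\subsection{Proof of Theorem \ref{th:lower}}

Take the two random models of Lemma \ref{le:pair}, and draw all treatment effects independently from $\bN(0,V)$. Let $\p_\theta$ be the law obtained by replacing the observed treated outcomes with $\bN(0,V)$ variables that are independent of everything else. The total variation distance between $\bN(y,V)$ and $\bN(0,V)$ is at most $|y|/\sqrt V$. For large $V$, the replacement therefore changes the joint law of the observed panel and $y_{i,t}$ by at most $1/\nl$. So $\p_\theta$ is within $9/\nl$, in total variation, of a mixture of members of $\cM$.

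Put $J=\oy_{i,t}-I$ and $J_\theta=[c_\theta-\chi\sigma_\theta,\ c_\theta+\chi\sigma_\theta]$. Then $\Delta\in I$ if and only if $y_{i,t}\in J$, and $\dist(I,\EQ^\circ)=\dist(J,J_\theta)$. Under $\p_1$ and $\p_2$, the interval $J$ has the same law and is independent of $y_{i,t}$.

\emph{Part (1).} The event $\dist(J,J_\theta)<\delta/6$ puts the midpoint of $J$ at distance less than $\delta/6$ from $c_\theta$. These two events are disjoint, so one of them has probability at most $1/2$.

\emph{Part (2).} If $\delta\to0$, use Theorem \ref{th:main}(2) with $\kappa=32M^3$ and $\nu=\delta^{-1/5}$. Conversely, suppose that $I$ has the stated length property and that $\delta\ge\delta_0>0$ along a subsequence. For $\varepsilon>0$, the function
\[
\psi_\varepsilon(y)=\Phi(y+\chi+\varepsilon)-\Phi(y-\chi-\varepsilon)
\]
is even and strictly decreasing in $|y|$. With probability tending to one, $|J|\le2\sigma_\theta(\chi+\varepsilon)$ for both $\theta$. On this event, $\p_\theta(y_{i,t}\in J\mid J)\le\psi_\varepsilon((J_{\rm mid}-c_\theta)/\sigma_\theta)$, where $J_{\rm mid}$ is the midpoint of $J$. For at least one $\theta$, the argument of $\psi_\varepsilon$ is at least $\delta_0/9$ in absolute value. Therefore
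\[
\p_1(y_{i,t}\in J)+\p_2(y_{i,t}\in J)\le\psi_\varepsilon(0)+\psi_\varepsilon(\delta_0/9)+o(1).
\]
For small $\varepsilon$, the limit of the right side is below $2(1-\alpha)$. So uniform coverage fails.

\emph{Part (3).} With probability at least $1/2-9/\nl$ we have $|\sup J|\le\chi+3/2$. Hence
\begin{align*}
\p_2(y_{i,t}>\sup J)-\p_1(y_{i,t}>\sup J)&=\E\big[\Phi(\sup J+\delta/2)-\Phi(\sup J-\delta/2)\big]\\
&\ge\varphi(\chi+2)\,\delta/2-9/\nl .
\end{align*}
One of the two probabilities differs from $\alpha/2$ by at least half of this amount. Passing back to $\cM$ costs at most another $9/\nl$. \qed

\subsection{Proof of Theorem \ref{th:cov}}

The adjusted data have the form \eqref{eq:blocks} with errors $\tilde e_{j,s}=e_{j,s}-x_{j,s}^\T(\wh\beta-\beta)$. By Assumption \ref{as:cov},
\[
\|\tilde E-E\|_F=O_\p(\gamma\sqrt{nm}),\qquad\|\tilde e_q-e_q\|=O_\p(\gamma\sqrt m),\qquad\|\tilde e_p-e_p\|=O_\p(\gamma\sqrt n).
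\]
Here $\gamma\sqrt{nm}=(\rho_1\sqrt m)\wedge(\rho_2\sqrt n)\le\sqrt{\nb}$. By \eqref{eq:basic}, it follows that $\gamma\sqrt m\le a\tau$, $\gamma\sqrt n\le b\tau$ and $\gamma\le\delta$.

Keep the original $E_1$ and $E_2$. In view of \eqref{eq:omega}, for each $\varepsilon>0$ there are constants $M'$ and $\nu$ such that, eventually and with probability at least $1-\varepsilon$, the adjusted errors satisfy \eqref{eq:proj}, and \eqref{eq:norms} with $M'$ in place of $M$. Eventually also $\kappa\ge32M'^3$ and $\delta\le1/(4M'^3)$. Lemma \ref{le:adapt} is deterministic, so it applies to the adjusted data. It shows that $\wh c-c$ and $\|\wh e-\tilde e_q\|/\sqrt m$ are $O_\p(\sqrt\kappa\,\delta)$. Both $x_{i,t}^\T(\wh\beta-\beta)$ and $\|\tilde e_q-e_q\|/\sqrt m$ are $O_\p(\delta)$. Lemma \ref{le:cover} completes the proof. \qed

\subsection{Proof of Theorem \ref{th:lsz}}

Besides Assumption \ref{as:erg}, we use the following parts of the assumptions of LSZ.
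\begin{enumerate}
\item $n\asymp m$, $r$ is fixed, $\|\lambda_j\|\le M$ and $f_t=O_\p(1)$. The matrices $\Lambda^\T\Lambda/n$ and $F^\T F/m$ have positive definite limits in probability.
\item The error processes of different units are independent, centred and stationary, with $\E e_{j,s}^8\le M$. The absolute row sums of $\E(E^\T E)/n$ are at most $M$.
\item $F^\T e_q=O_\p(\sqrt m)$, and $n^{-1/2}\sum_{j\le n}\lambda_je_{j,1}$ has a nondegenerate normal limit.
\end{enumerate}

For independent positive semidefinite $m\times m$ matrices $A_j$ with $m\ge2$, \citet[Theorem 5.1]{tropp} gives
\[
\E\Big\|\sum_jA_j\Big\|\le K\Big(\Big\|\sum_j\E A_j\Big\|+\log m\cdot\E\max_j\|A_j\|\Big).
\]
Let $A_j$ be the outer product of the $j$-th row of $E$ with itself. Then $\E\max_j\|A_j\|\le(\sum_j\E\|A_j\|^4)^{1/4}\le Kmn^{1/4}$, and so $\|E\|^2=O_\p(n^{5/4}\log n)$.

By (3), the average error variance of the controls is bounded away from zero. By (2), $\|E\|_F^2/(nm)$ differs from this average by $O_\p(n^{-1/2})$. The projections of $e_q$ and $e_p$ onto the column spaces of $F$ and $\Lambda$ are $O_\p(1)$, by (1)--(3). Adjusting for covariates changes $E$ by $O_\p(\sqrt n)$ in Frobenius norm, changes $e_q$ and $e_p$ by $O_\p(1)$, and changes $e_{i,t}$ by $o_\p(1)$. The bounds just obtained therefore hold for the adjusted errors as well.

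By \eqref{eq:sigma}, $\wh\sigma^2$ and $1/\wh\sigma^2$ are $O_\p(1)$. By Weyl's inequality, $n/d_r=O_\p(1)$ and $d_{r+1}^2=o_\p(n^{4/3})$. The threshold in \eqref{eq:test1} is at least $\wh\sigma^2(nm)^{2/3}$, and the thresholds in \eqref{eq:test1} and \eqref{eq:test2} are $O_\p(\kappa n^{3/2})=o_\p(n^2)$. Thus $\wh k=\wh k_0=r$ with probability tending to one.

By (1), the minimum-norm weights $w$ and $z$ are $O_\p(n^{-1/2})$. Lemma \ref{le:wedin} with $B=C$ gives
\[
\xi_1(r)+\xi_2(r)=O_\p\big(1+\sqrt n\,\|E\|/d_r\big)=O_\p\big(n^{1/8}\sqrt{\log n}\big).
\]
Lemma \ref{le:pcr}, with $k=r$, $a=\|w\|$ and $b=\|z\|$, now shows that $\wh c-c$ and $\|\wh e-e_q\|/\sqrt m$ are $O_\p(n^{-3/8}\sqrt{\log n})$. Lemma \ref{le:cover} completes the proof. \qed

\end{document}
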